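\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Koszul spaces by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Berglund's theorem that the nilpotent spaces of finite $\QQ$-type which are at once formal and coformal are those that come from Koszul algebras. The proof compares the Betti numbers of the Halperin--Stasheff bigraded model with those of its quadratic part, and it uses no operads or $\infty$-morphisms. The Koszul duality between rational cohomology and rational homotopy is a by-product.
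\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to reduce Berglund's characterization of Koszul spaces \cite{Be} to a fact of linear algebra: the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks.

The idea is as follows. The minimal model of a formal space has an extra grading, with all cohomology in degree zero. If we discard the non-quadratic terms of the differential, the grading survives, and in each bidegree the cohomology can only grow. If the space is also coformal, the total does not grow. Hence the cohomology stays in degree zero, and this is the Koszul property.

\vskip10pt

To state the results we need some terminology. We work over $\QQ$, and graded commutative algebras are connected. Let $X$ be a connected nilpotent space of finite $\QQ$-type with minimal Sullivan model $M_X$. As in \cite{Be,Ne}, its Lie model $\lambda(X)$ is Quillen's construction $\mathscr{L}(M_X^\vee)$; for simply connected $X$ this agrees with Quillen's original model \cite{Ma}. The homology of $\lambda(X)$ is the homotopy Lie algebra $L_X=\pi_*(\Omega X)\otimes\QQ$, where degree $0$ is read as the Malcev Lie algebra of $\pi_1(X)$. The space is \emph{formal} if $M_X$ is quasi-isomorphic to $\HH^*(X;\QQ)$, and \emph{coformal} if $\lambda(X)$ is quasi-isomorphic to $L_X$.

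A \emph{weight grading} on a graded commutative algebra or a graded Lie algebra is a second grading, respected by the product, for which the augmentation ideal (respectively, the whole Lie algebra) has positive weights.
\begin{itemize}
\item A graded commutative algebra $A$ is \emph{Koszul} if it has a presentation $A=\Lambda W/(R)$, with $R\subseteq\Lambda^2W$, such that $\Tor^A_i(\QQ,\QQ)$ is concentrated in weight $i$ for all $i$ when $W$ is given weight $1$ \cite{Pr}.
\item A graded Lie algebra is \emph{Koszul} if it has a weight grading such that its Chevalley--Eilenberg homology in word length $p$ is concentrated in weight $p$ for all $p$.
\end{itemize}

\begin{definition}[\cite{Be}]
Write $\langle-\rangle$ for spatial realization. We call $X$ a \emph{Koszul space} if it has the rational homotopy type of $\langle M_A\rangle$, where $M_A$ is the minimal model of some graded commutative Koszul algebra $A$.
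\end{definition}

\begin{theorem}[Berglund] \label{thm:main}
For a connected nilpotent space $X$ of finite $\QQ$-type, the conditions below are equivalent.
\begin{enumerate}
\item $X$ is formal and coformal.
\item $X$ is formal and the algebra $\HH^*(X;\QQ)$ is Koszul.
\item $X$ is coformal and the Lie algebra $L_X$ is Koszul.
\item $X$ is a Koszul space.
\end{enumerate}
\end{theorem}

Given $A=\Lambda W/(R)$, let $U$ be the shifted dual of $W$, so that $U_{n-1}=(W^n)^\vee$. The quadratic part $\LL^2(U)$ of the free graded Lie algebra is dual to $\Lambda^2W$, up to a shift, by the pairing that defines the Chevalley--Eilenberg differential. The \emph{Koszul dual Lie algebra} is $A^!=\LL(U)/(R^\perp)$.

\begin{theorem}[Berglund] \label{thm:dual}
Under the conditions of Theorem \ref{thm:main}, the graded Lie algebras $L_X$ and $\HH^*(X;\QQ)^!$ are isomorphic.
\end{theorem}

Both theorems are proved at the end of Section \ref{sec:rht}. The algebra needed is in Section \ref{sec:alg}, and Section \ref{sec:ex} has two examples.

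The proof in \cite{Be} goes through the homotopy theory of algebras and coalgebras over a Koszul operad. It inverts $\infty$-quasi-isomorphisms to produce a twisting morphism between homology and homotopy, constructs a weight grading on each side, and then shows that the two fit together. Here all of this is replaced by the count in Theorem \ref{thm:count}. Beyond the classical dictionary between spaces and their models, which both proofs use, we need only the existence of bigraded models \cite{HS} and textbook homological algebra. We do not reprove the results of \cite{Be} for general operads, and we have nothing to add to the passage from Theorem \ref{thm:dual} to iterated loop spaces in \cite[\S4]{Be}.

Several ingredients have been used before. Minimal models were related to the Koszul property by Papadima and Yuzvinsky \cite{PY}, for algebras generated in degree $1$. For rescalings of such algebras, Papadima and Suciu showed that a formal space with Koszul cohomology is coformal, and gave a test for Koszulness by the ranks of homotopy groups \cite[Proposition 1.12 and Theorem A]{PS}. Berglund and B\"orjeson treat the associative analogue of Theorem \ref{thm:main} in \cite{BB1}. They point out in \cite{BB2} that Koszul weights correspond to the lower grading of Halperin and Stasheff; see also \cite[Lecture 2]{BS}. The inequality we use is the one underlying the Milnor--Moore spectral sequence, and acyclicity of the leading part of a resolution is a familiar form of Koszulness in local algebra \cite{HI}. Proposition \ref{prop:tor} is a version of the classical relation between $\Tor$ and the generators of a minimal model \cite[\S7.2]{Av}. Our contribution is the observation that one dimension count gives the hard direction of Theorem \ref{thm:main}.

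\section{Bigraded models and Koszul algebras} \label{sec:alg}
Let $(\Lambda V,d)$ be a minimal Sullivan algebra, with $V=V^{\geq1}$. It has \emph{finite type} if each $V^n$ is finite dimensional, and then so is each $(\Lambda V)^n$. We write $d=d_2+d_3+\cdots$, where $d_r$ is the derivation with $d_rV\subseteq\Lambda^rV$. The \emph{quadratic part} $(\Lambda V,d_2)$ is again a minimal algebra, and we call $(\Lambda V,d)$ \emph{quadratic} if $d=d_2$.

\subsection{Bigraded models and their quadratic parts}
\begin{definition}
A \emph{bigraded model} is a minimal algebra $(\Lambda V,d)$ with an additional grading $V=\bigoplus_{k\geq0}V_k$, extended multiplicatively and called the \emph{lower degree}, such that $d$ decreases lower degree by $1$ and $\HH_k(\Lambda V,d)=0$ for $k>0$. It is a bigraded model \emph{of} the algebra $A=\HH_0(\Lambda V,d)=\Lambda V_0/(dV_1)$.
\end{definition}

The projection $\Lambda V\to A$ that kills $V_{\geq1}$ is then a quasi-isomorphism, so $(\Lambda V,d)$ is a minimal model of $A$.

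Every connected graded commutative algebra $A$ has a bigraded model \cite[\S3]{HS}. One takes for $V_0$ a minimal space of generators of $A$ and for $V_1$ a minimal space of relations. For $k\geq1$, the space $V_{k+1}$ is adjoined to kill a minimal space of generators of the $\Lambda V_0$-module $\HH_k(\Lambda V_{\leq k})$. If $A$ has a weight grading, all these choices can be made homogeneous. The result is a \emph{weighted} bigraded model: $V$ has a weight grading that is preserved by $d$ and induces the given one on $A$.

\begin{lemma} \label{lem:rank}
Let $(C,D)$ be a finite dimensional chain complex whose terms $C_i$ have an extra grading, called length. Suppose that $D=D'+D''$, where $D'$ raises length by exactly $c$ and the components of $D''$ raise it by more than $c$. Then $D'$ is a differential, and
$$\dim\HH_i(C,D)\leq\dim\HH_i(C,D')\quad\text{for all }i.$$
\end{lemma}

\begin{proof}
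The map $D'D'$ is the component of $DD=0$ that raises length by $2c$, so it vanishes. In bases ordered by length, the matrix of $D\colon C_i\to C_{i-1}$ is block triangular, and its diagonal blocks make up $D'$. Thus $\rk D|_{C_i}\geq\rk D'|_{C_i}$. Now use $\dim\HH_i(C,D)=\dim C_i-\rk D|_{C_i}-\rk D|_{C_{i+1}}$, and the same formula for $D'$.
\end{proof}

\begin{theorem} \label{thm:count}
Let $(\Lambda V,d)$ be a bigraded model of finite type. If
$$\dim\HH^n(\Lambda V,d)=\dim\HH^n(\Lambda V,d_2)\quad\text{for all }n,$$
then $(\Lambda V,d_2)$ is a bigraded model too.
\end{theorem}

\begin{proof}
Like $d$, the differential $d_2$ raises the cohomological degree $n$ by $1$ and decreases the lower degree $k$ by $1$. Fixing $n+k$ gives a finite dimensional complex. Lemma \ref{lem:rank}, applied to it with word length as length, yields
$$\dim\HH^n_k(\Lambda V,d)\leq\dim\HH^n_k(\Lambda V,d_2)\quad\text{for all }n,k.$$
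By hypothesis the two sides have the same finite sum over $k$. So every one of these inequalities is an equality, and $\HH_k(\Lambda V,d_2)=0$ for $k>0$.
\end{proof}

\subsection{Weight gradings and the Koszul property}
It remains to recognize quadratic bigraded models as Koszul objects. If $V_k$ has weight $k+1$ for all $k$, then on $\Lambda V$ we have
\begin{equation} \label{eq:weight}
\text{weight}=\text{lower degree}+\text{word length}.
\end{equation}
Hence a differential with two of the following properties has the third: it preserves weight; it decreases lower degree by $1$; it is quadratic.

\begin{proposition} \label{prop:lie}
Let $L$ be a graded Lie algebra of finite type whose Chevalley--Eilenberg cochain algebra $C^*(L)=(\Lambda V,d)$ is a minimal algebra. Then $L$ is Koszul if and only if some lower grading of $V$ makes $C^*(L)$ a bigraded model.
\end{proposition}

\begin{proof}
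The space $V$ is the shifted dual of $L$, and $d$ is quadratic and dual to the bracket. So weight gradings of $L$ correspond to gradings of $V$ by positive weights that $d$ preserves. Renaming the weight $k+1$ part $V_k$, these correspond by \eqref{eq:weight} to lower gradings that $d$ decreases by $1$. By \eqref{eq:weight} again, the cohomology lies in lower degree $0$ exactly when it lies where weight equals word length.
\end{proof}

\begin{proposition} \label{prop:tor}
Let $A$ be a weight graded commutative algebra with a weighted bigraded model $(\Lambda V,d)$ of finite type. Then $\Tor_i^A(\QQ,\QQ)$ has weight $i$ for all $i$ if and only if $V_k$ has weight $k+1$ for all $k$.
\end{proposition}

\begin{proof}
Let $B=\bigoplus_{p\geq0}(\Lambda^+V)^{\otimes p}$ be the reduced bar construction of $(\Lambda V,d)$. Its differential is $b+d$, where $b$ multiplies adjacent entries and $d$ acts entrywise, with the usual signs. To a tensor $[m_1|\cdots|m_p]$ of monomials we assign its total weight, its total word length, and the homological degree
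$$i=p+\text{total lower degree}.$$
Both $b$ and $d$ preserve weight and decrease $i$ by $1$. The map $b$ preserves length and $d$ raises it. Both preserve the sum of the cohomological and lower degrees of all entries, which splits $B$ into finite dimensional complexes. The quasi-isomorphism $\Lambda V\to A$ induces one of bar constructions, so $\HH_i(B,b+d)\cong\Tor_i^A(\QQ,\QQ)$, compatibly with weights.

Write $B=T\oplus N$, where $T=\bigoplus_pV^{\otimes p}$ and $N$ is spanned by the tensors with an entry of length at least $2$. Both $b$ and $d$ take values in $N$, the latter by minimality. The homology of $(B,b)$ is $\Tor^{\Lambda V}(\QQ,\QQ)$ for the free algebra $\Lambda V$ with no differential. The Koszul resolution of $\QQ$ over $\Lambda V$ shows that this homology lies where the length equals $p$, that is, in $T$. So the inclusion of $Z=T\cap\ker b$ into $(B,b)$ is a quasi-isomorphism.

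Choose a complement $Z'$ of $Z$ in $T$, homogeneous for all gradings, and put $K=Z'\oplus N$. It is stable under $b$ and $d$, since it contains $N$. As $(B,b)=Z\oplus K$, the complex $(K,b)$ is acyclic. By Lemma \ref{lem:rank}, so is $(K,b+d)$. The quotient $B/K\cong Z$ has zero differential, and therefore
$$\Tor^A(\QQ,\QQ)\cong Z,\qquad\text{where}\quad V\subseteq Z\subseteq T.$$
A tensor $[v_1|\cdots|v_p]$ with $v_r\in V_{k_r}$ has $i=\sum_r(k_r+1)$. If $Z$ has weight $i$ in each degree $i$, then $V\subseteq Z$ shows that $V_k$ has weight $k+1$. The converse follows from $Z\subseteq T$.
\end{proof}

\begin{remark}
In \cite[\S2]{Be}, Koszulness of $A$ is expressed through the Harrison complex instead of $\Tor$. Harrison homology in length $k+1$ is a shift of $V_k$, so that version is the second condition of Proposition \ref{prop:tor}. Our proof therefore covers both definitions.
\end{remark}

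\section{Formality and coformality} \label{sec:rht}
Let $X$ be connected, nilpotent and of finite $\QQ$-type. We use the following classical facts.
\begin{enumerate}
\item[(a)] Quasi-isomorphic minimal algebras are isomorphic. The algebra $M_X$ has finite type, and $X\to\langle M_X\rangle$ is a rational equivalence. A minimal algebra $M$ of finite type is the minimal model of $\langle M\rangle$. See \cite[\S\S7--11]{BG}.
\item[(b)] For any presentation $M_X\cong(\Lambda V,d)$, the quadratic part $(\Lambda V,d_2)$ is $C^*(L_X)$. See \cite{Ne} and \cite[\S21]{FHT}.
\item[(c)] $X$ is coformal if and only if $M_X\cong C^*(L_X)$. See \cite[\S3]{NM}.
\end{enumerate}
Fact (c) only translates the definition through Quillen's adjoint functors $\mathscr{L}$ and $\mathscr{C}$ \cite{Ne,Qu}. Indeed, $\mathscr{C}$ preserves quasi-isomorphisms, and the natural maps $M_X^\vee\to\mathscr{C}\mathscr{L}(M_X^\vee)$ and $\mathscr{L}\mathscr{C}(L_X)\to L_X$ are quasi-isomorphisms. The first shows that coformality makes the minimal algebras $M_X$ and $C^*(L_X)=\mathscr{C}(L_X)^\vee$ quasi-isomorphic, and the second gives the converse.

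\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $A=\HH^*(X;\QQ)$. We show that each of (1), (2) and (3) is equivalent to the condition
\begin{equation}
M_X\text{ is isomorphic to a quadratic bigraded model.} \tag{$*$}
\end{equation}

(1)$\Rightarrow$($*$): By formality, $M_X$ is isomorphic to a bigraded model $(\Lambda V,d)$ of $A$. By coformality, (b) and (c), it is also isomorphic to $(\Lambda V,d_2)$. These two algebras thus have the same Betti numbers, and Theorem \ref{thm:count} says that $(\Lambda V,d_2)$ is a bigraded model.

($*$)$\Rightarrow$(1), (2), (3): Let $M_X\cong(\Lambda V,d)$ be a quadratic bigraded model. The projection onto $\HH_0(\Lambda V,d)=A$ shows that $X$ is formal. By (b) we have $(\Lambda V,d)=C^*(L_X)$, so $X$ is coformal by (c) and $L_X$ is Koszul by Proposition \ref{prop:lie}. Give $V_k$ weight $k+1$. Then $d$ preserves weight by \eqref{eq:weight}, and $A=\Lambda V_0/(dV_1)$ with $dV_1\subseteq\Lambda^2V_0$. So $A$ is Koszul by Proposition \ref{prop:tor}.

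(2)$\Rightarrow$($*$): Take a weighted bigraded model of $A$ for its Koszul weight grading. By formality it is isomorphic to $M_X$, hence of finite type. By Proposition \ref{prop:tor}, $V_k$ has weight $k+1$, so $d$ is quadratic by \eqref{eq:weight}.

(3)$\Rightarrow$($*$): By (c) we have $M_X\cong C^*(L_X)$. This algebra is quadratic, and it is a bigraded model by Proposition \ref{prop:lie}.

(2)$\Leftrightarrow$(4): Under (2), $M_X$ is the minimal model of the Koszul algebra $A$, and $X$ is rationally equivalent to $\langle M_X\rangle$ by (a). Conversely, let $X$ be rationally equivalent to $\langle M_{A'}\rangle$ with $A'$ Koszul. Then $M_{A'}$ has finite type (see Remark \ref{rem:finite}), so $M_X\cong M_{A'}$ by (a). Hence $X$ is formal with cohomology $A'$.
\end{proof}

\begin{remark} \label{rem:finite}
It is implicit in \cite{Be} that $M_{A'}$ has finite type, and this is in fact automatic. Put $Y=\langle M_{A'}\rangle$. The canonical map $M_{A'}\to A_{PL}^*(Y)$ lifts up to homotopy through a quasi-isomorphism $M_X\to A_{PL}^*(Y)$. By adjunction, the identity of $Y$ factors up to homotopy through $\langle M_X\rangle$. For any minimal algebra $(\Lambda W,d)$ there is a bijection $\pi_n\langle\Lambda W\rangle\cong\Hom(W^n,\QQ)$ \cite[\S8]{BG}, so the realization has countable homotopy groups exactly when $W$ has finite type. This property passes from $\langle M_X\rangle$ to its homotopy retract $Y$.
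\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $A=\Lambda W/(R)$ be a Koszul presentation of $\HH^*(X;\QQ)$, and let $(\Lambda V,d)=C^*(L_X)$ be the model obtained in (2)$\Rightarrow$($*$). Comparing weights $1$ and $2$ gives $V_0=W$ and $dV_1=R$. By the proof of Proposition \ref{prop:lie}, the dual weight grading on $L=L_X$ is Koszul, and its weight $1$ part is the shifted dual $U$ of $W$.

The Chevalley--Eilenberg homology in word length $1$ is $L/[L,L]$, up to a shift, and it has weight $1$. So $L=\LL(U)/I$ for an ideal $I$ in weights at least $2$. By Hopf's formula, the homology in word length $2$ is $I/[\LL(U),I]$, up to a shift, and it has weight $2$. Thus $I$ is generated by the kernel of the bracket map from $\LL^2(U)$ to the weight $2$ part of $L$. That map is dual to $d\colon V_1\to\Lambda^2V_0$, so its kernel is $R^\perp$.
\end{proof}

\section{Examples} \label{sec:ex}
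\begin{example} \emph{Two hypersurfaces.}
Let $x,y,z$ have degrees $2,4,2$ and lower degree $0$, and let $v$ have degree $5$ and lower degree $1$. On $\Lambda(x,y,z,v)$, each of the differentials
$$dv=xy-xz^2,\qquad dv=xy-z^3$$
defines a bigraded model with quadratic part $d_2v=xy$.

The first is isomorphic to its quadratic part, by a substitution in $y$, and so it models a Koszul space. Thus a given bigraded model of a Koszul space need not be quadratic, which is why we pass to $d_2$.

The second has the same Betti numbers as its quadratic part, but it is not isomorphic to it, because $\QQ[x,y,z]/(xy-z^3)$ is a domain and $\QQ[x,y,z]/(xy)$ is not. So coformality is needed twice in (1)$\Rightarrow$($*$): once for the count, and once to identify $(\Lambda V,d_2)$ with $M_X$.
\end{example}

\begin{example} \emph{An inhomogeneous quasi-isomorphism.}
The Koszul space $S^1\times S^2$ has the quadratic model $\Lambda(a,x,u)$, with generators of degrees $1,2,3$ and $du=x^2$. The assignment $a\mapsto a$, $x\mapsto x$, $u\mapsto ax$ is a quasi-isomorphism to the cohomology that sends a generator to an element of weight $2$. The proof of \cite[Theorem 17]{Be}, in the arXiv version, treats maps of this kind as homogeneous. That can be arranged by keeping only their weight preserving components, at the cost of a further step. The issue does not arise in our argument, since Theorem \ref{thm:count} involves only dimensions.
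\end{example}

\end{document}
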